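\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[headings]{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{question}[equation]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Zbar}{\overline{\mathbb{Z}}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\e}{\varepsilon}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\tr}{\mathrm{tr}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}

\title{Defining $\Z$ with three quantifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}

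\begin{document}

\begin{abstract}
Mazur, Rubin and Shlapentokh found a formula of the shape
$\forall\forall\exists\ldots\exists$ that defines $\Z$ in the ring of integers
$\oo_K$ of every non-big algebraic extension $K$ of $\Q$. We prove that for all
these fields, and for many big ones,
$$
\Z=\{x\in\oo_K:\ \forall t\ \exists u\ \exists v\quad tu^2+4u=(t+4)(x+tv)^2\}.
$$
No formula with fewer quantifiers works for all non-big fields. A string of
quantifiers followed by a system of equations can do so if and only if the string
contains $\forall\exists\exists$. We exhibit non-big fields $K$ for which $\Z$ is
not existentially definable in $\oo_K$, even with parameters. We also prove the
conjecture of Mazur, Rubin and Shlapentokh that their ring $R_K$ is $\Z$ whenever
$K$ is neither big nor imaginary quadratic.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

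This paper determines how many quantifiers are needed to define $\Z$ by a single
formula across a large class of rings of algebraic integers.

For a field $K\subset\Qbar$ let $\oo_K$ be its ring of integers and
$U_K=\oo_K^\times$. Write $\Zbar$ for $\oo_{\Qbar}$. The field $K$ is \emph{big}
if every positive integer divides the degree of some number field in $K$. Mazur,
Rubin and Shlapentokh \cite[Theorem 4.8]{MRS} proved that one formula of the shape
$\forall\forall\exists\ldots\exists$ defines $\Z$ in $\oo_K$ for every non-big
$K$. Their formula is built from the ring
$$
R_K=\{x\in\oo_K:\ \forall\e\in U_K\ \exists\delta\in U_K\quad
\delta-1\equiv(\e-1)x \pmod{(\e-1)^2}\}.
$$

\begin{question}\label{q1}
Is one universal quantifier enough in this theorem? What is the least total
number of quantifiers?
\end{question}

\begin{question}\label{q2}
If the formula may depend on the non-big field $K$, can it always be taken to be
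existential?
\end{question}

\begin{question}\label{q3}
For which non-big fields is $R_K$ already equal to $\Z$?
\end{question}

We show that one universal and two existential quantifiers suffice, and that
three is the minimum. The answer to Question \ref{q2} is no. The answer to
Question \ref{q3} is the one conjectured in \cite{MRS}.

\subsection{Formulas and prefixes}
We work in the language of rings. Formulas have no parameters unless we say
otherwise, and each quantifier binds one variable. A formula is \emph{positive}
if it has the form
$$
E_1y_1\ldots E_ry_r\ \bigwedge_{i=1}^m P_i(x,y_1,\ldots,y_r)=0
$$
with $E_j\in\{\forall,\exists\}$ and polynomials $P_i$. This is the form in which
definitions are set up in \cite[\S1]{MRS}. The word $E_1\ldots E_r$ is the
\emph{prefix}. It \emph{contains} $\forall\exists\exists$ if some $\forall$ in it
has at least two letters $\exists$ to its right. A definition is \emph{uniform}
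over a class of rings if the same formula works in each of them.

\begin{definition}
Let $\Phi(x)$ be the positive formula
\begin{equation}\label{eq:phi}
\forall t\ \exists u\ \exists v\quad tu^2+4u=(t+4)(x+tv)^2 .
\end{equation}
\end{definition}

\subsection{Brief history}
J.~Robinson \cite{Ro59} defined $\Z$ in the ring of integers of any number field,
using one universal quantifier and a formula that depends on the degree. In
\cite{Ro62} she gave a uniform but more complicated formula. The second universal
quantifier in \cite{MRS} comes from quantifying over units. The authors remark
there that it can be removed for number fields of bounded degree, and that it
could be removed in general if non-units had a uniform existential definition. We
will see that they have none (Proposition \ref{prop:nonunits}).

For each single number field, $\Z$ is now known to be existentially definable in
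the ring of integers \cite{KP,ABHS}. Neither an existential nor a universal
definition can be uniform over all number fields \cite[Corollary 5.4]{MRS}.

Two recent papers treat big fields inside $\Q^{\tr}(\sqrt{-1})$, where $\Q^{\tr}$
is the field of all totally real numbers. Springer \cite{Sp} defined $\Z$ in
$\oo_K$ for a class of such fields that includes the maximal abelian extension
$\Q^{\ab}$. Mazur, Rubin and Shlapentokh \cite{MRS2} then gave a uniform
definition for all abelian extensions of $\Q$. For non-big fields, the result
recorded in \cite{MRS2} is still the $\forall\forall\exists\ldots\exists$
definition.

\subsection{Trace-bounded fields}
For a field $k\subset\Qbar$ and $a\in\Qbar$, let $\tau_k(a)$ be the average of
the conjugates of $a$ over $k$. Thus $\tau_k(a)=\Tr_{L/k}(a)/[L:k]$ for any
finite extension $L/k$ containing $a$.

\begin{definition}
A field $K\subset\Qbar$ is \emph{trace-bounded} if $\tau_\Q(\oo_K)\ne\Q$.
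\end{definition}

Every non-big field is trace-bounded (Lemma \ref{le:trace}), and so are many big
fields. Put $K^+=K\cap\Q^{\tr}$. We write $\ell\nmid[K:K^+]$ if $\ell$ divides
the degree of no finite extension of $K^+$ in $K$. The following is our main
theorem. It is proved in \S\ref{sec:main}.

\begin{theorem}\label{thm:main}
Let $R$ be a subring of $\Zbar$ with field of fractions $K$. The formula $\Phi$
defines $\Z$ in $R$ in each of the following cases.
\begin{enumerate}
\item $K$ is trace-bounded. In particular, this applies if $K$ is not big.
\item There are infinitely many primes $\ell$ with $2\cos(2\pi/\ell)\in R$ and
$\ell\nmid[K:K^+]$.
\end{enumerate}
\end{theorem}

\begin{corollary}
The formula $\Phi$ defines $\Z$ in $\oo_K$ when $K$ is
\begin{enumerate}
\item a non-big field,
\item the field $\Q(2^{1/n}:n\ge1)$ generated by the positive real roots of $2$,
\item the cyclotomic $\hat\Z$-extension of a number field, or
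\item a finite extension of $\Q^{\ab}$ or of $\Q^{\tr}$.
\end{enumerate}
In each of these rings, the set of true positive sentences with one universal
quantifier is undecidable.
\end{corollary}

\begin{proof}
Case (1) is part of the theorem. In (2), the polynomial $X^n-2$ is Eisenstein, so
$\Z[2^{1/n}]$ has odd index in the ring of integers of $\Q(2^{1/n})$. Since
$\tau_\Q(2^{i/n})=0$ for $0<i<n$, we get $\tau_\Q(\oo_K)\subset\Z_{(2)}$.

For (3), fix a prime $p$. The integers of $\Q(\mu_{p^\infty})$ are spanned by
$\mu_{p^\infty}$, on which $\tau_\Q$ takes the values $1$, $-1/(p-1)$ and $0$. By
Lemma \ref{le:trace}(1),(2), the field $K(\mu_{p^\infty})$ is trace-bounded, and
hence so is $K$. In (4), the degree $[K:K^+]=[K\Q^{\tr}:\Q^{\tr}]$ is finite, so
Theorem \ref{thm:main}(2) applies.

Finally, several copies of $\Phi$ can share the variable $t$. So the solvability
in $\Z$ of a polynomial equation, which is undecidable \cite{Da}, is expressed by
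a positive sentence with one universal quantifier.
\end{proof}

\subsection{Shorter definitions}
For a prime $p$, let $\Omega_p$ be the fixed field of a Sylow pro-$p$ subgroup of
$\Gal(\Qbar/\Q)$. Every number field in $\Omega_p$ has degree prime to $p$, so
$\Omega_p$ is not big. The next two theorems are proved in \S\ref{sec:lower}.

\begin{theorem}\label{thm:prefix}
Fix a prime $p$. For a prefix $\pi$, the following are equivalent.
\begin{enumerate}
\item $\pi$ contains $\forall\exists\exists$.
\item Some positive formula with prefix $\pi$ defines $\Z$ in $\oo_K$ for all
non-big $K$.
\item Some positive formula with prefix $\pi$ defines $\Z$ in $\oo_K$ for all
number fields $K$.
\item Some positive formula with prefix $\pi$, possibly with parameters, defines
$\Z$ in the single ring $\oo_{\Omega_p}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:depth}
Every first-order formula, positive or not, that defines $\Z$ in $\oo_K$ for all
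non-big $K$ contains three nested quantifiers.
\end{theorem}

Positivity is needed in Theorem \ref{thm:prefix}. With negations there is also a
uniform definition having only one existential quantifier (Proposition
\ref{prop:oneE}).

\subsection{Using units}
It is shown in \cite[\S3]{MRS} that for non-big $K$ the ring $R_K$ is $\Z$ or an
imaginary quadratic order, and that $R_K=\Z+2\oo_K$ if $K$ itself is imaginary
quadratic. In \S\ref{sec:RK} we prove \cite[Conjecture 3.14]{MRS}.

\begin{theorem}\label{thm:RK}
If $K$ is neither big nor imaginary quadratic, then $R_K=\Z$.
\end{theorem}

The congruence defining $R_K$ asks for a unit $\delta$ that approximates
``$\e^x$''. The formula $\Phi$ asks the same for a root $\e$ of $X^2-(t+2)X+1$.
This root is a unit for every $t$, so one universal quantifier is enough. The
underlying congruence for the Pell equation goes back to J.~Robinson and Davis
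(see \cite{Da}), and Denef used it over rings of algebraic integers \cite{De}.

From \cite{MRS} we take the plan of descending to a number field by norms and
then comparing a unit rank with a degree. Here we can choose the quadratic
extension in which $\e$ lies, and this removes the imaginary quadratic exception.
We carry out the descent with normalized traces of $p$-adic logarithms. The use
of bounded normalized traces is familiar from Tate \cite{Ta}. The use of roots of
unity of prime order in case (2) is Springer's idea \cite{Sp}.

\section{Passage from solutions to units}\label{sec:units}

\begin{lemma}\label{le:integers}
If $n\in\Z$, then $\Phi(n)$ holds in every commutative ring.
\end{lemma}

\begin{proof}
Put $T=z+z^{-1}-2$, so that $\Z[T]$ is the subring of $\Z[z,z^{-1}]$ fixed by
$z\mapsto z^{-1}$. It contains
$$
u_n=\frac{z^n+z^{-n}-2}{z+z^{-1}-2}
\qquad\text{and}\qquad
y_n=\frac{z^n-z^{-n}}{z-z^{-1}} .
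$$
The value of $y_n$ at $z=1$ is $n$, so $y_n=n+Tv_n$ with $v_n\in\Z[T]$. We have
$$
Tu_n(Tu_n+4)=(z^n-z^{-n})^2=T(T+4)y_n^2 .
$$
Cancel $T$ and then substitute $T=t$.
\end{proof}

\begin{lemma}\label{le:delta}
Let $A$ be a commutative $\Q$-algebra with an involution $a\mapsto\bar a$. Let
$\e\in A$ satisfy $\e\bar\e=1$, and put $t=\e+\bar\e-2$. Suppose that
$x,u,v\in A$ are fixed by the involution and satisfy the equation in
\eqref{eq:phi}. Then
$$
\delta=1+\tfrac12tu+\tfrac12(x+tv)(\e-\bar\e)
$$
satisfies $\delta\bar\delta=1$, $\delta+\bar\delta=2+tu$, and
\begin{equation}\label{eq:delta}
\delta-1=x(\e-1)+\tfrac12(\e-1)^2\,\bar\e\,\bigl(u-x+v(\e-\bar\e)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The formula for $\delta+\bar\delta$ is immediate. Since $(\e-\bar\e)^2=t(t+4)$,
$$
4\delta\bar\delta=(2+tu)^2-t(t+4)(x+tv)^2=4 .
$$
For \eqref{eq:delta}, use $\e-\bar\e=2(\e-1)-t$ and $t=\bar\e(\e-1)^2$.
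\end{proof}

\begin{definition}
Let $k\subset K\subset\Qbar$ be fields and $p$ a prime. The extension $K/k$ is
\emph{$p$-finite} if $\ord_p[L:k]$ is bounded as $L$ runs over the finite
extensions of $k$ in $K$. It is \emph{trace-bounded at $p$} if
$p^c\tau_k(\oo_K)\subset\oo_k\otimes\Z_{(p)}$ for some $c\ge0$.
\end{definition}

Thus $K$ is non-big exactly when $K/\Q$ is $p$-finite for some $p$. A subgroup of
$\Q$ containing $\Z$ is proper exactly when it lies in some $p^{-c}\Z_{(p)}$. So
$K$ is trace-bounded exactly when $K/\Q$ is trace-bounded at some $p$.

\begin{lemma}\label{le:trace}
Let $k\subset K\subset\Qbar$ be fields.
\begin{enumerate}
\item If $K/k$ is $p$-finite, then it is trace-bounded at $p$.
\item If $K/k$ and $k/\Q$ are trace-bounded at $p$, then so is $K/\Q$.
\item If $K/\Q$ is trace-bounded at $p$ and $k$ is a number field, then $K/k$ is
trace-bounded at $p$.
\end{enumerate}
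\end{lemma}

\begin{proof}
Traces of integers are integers, which gives (1). The map $\tau_\Q$ is
$\Q$-linear and Galois invariant, so $\tau_\Q\circ\tau_k=\tau_\Q$. This gives
(2). For (3), let $a\in\oo_K$. For all $b\in\oo_k$ we have
$$
\Tr_{k/\Q}(b\,\tau_k(a))=[k:\Q]\,\tau_\Q(ab)\in p^{-c}\Z_{(p)},
$$
with $c$ independent of $a$ and $b$. Hence
$p^c\operatorname{disc}(k)\,\tau_k(a)\in\oo_k\otimes\Z_{(p)}$.
\end{proof}

For the rest of this section, fix a prime $p$ and a nonzero $D\in\Zbar$. For a
subring $S\subset\Qbar$ containing $D$, put
$$
S'=S[X]/(X^2-D)=S\oplus S\omega,\qquad \overline{a+b\omega}=a-b\omega,
$$
where $\omega$ is the class of $X$. The ring $S'$ need not be a domain.

Let $B=\Zbar'\otimes\Z_p$. For every number field $F$ containing $D$ we have
$B\cap(F'\otimes\Q_p)=\oo_F'\otimes\Z_p$, because $\Zbar/\oo_F$ is torsion-free.
Hence $\bigcap_jp^jB=0$, and $\Qbar'\otimes\Q_p$ is a normed $\Q_p$-algebra with
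unit ball $B$. In particular, its finite-dimensional subspaces are closed. Each
element of $B$ lies in one of the complete rings $\oo_F'\otimes\Z_p$. So the usual
series defines a homomorphism $\log:1+p^2B\to B$, and
\begin{equation}\label{eq:log}
\log(1+b)\equiv b\pmod{p^{2j-1}B}\qquad\text{for } b\in p^jB,\ j\ge2 .
\end{equation}

\begin{definition}
For a field $k\subset\Qbar$ containing $D$, let
$$
\Gamma_k=\{\gamma\in1+p^2\oo_k':\gamma\bar\gamma=1\},
$$
and let $V_k\subset k'\otimes\Q_p$ be the $\Q_p$-span of $\log\Gamma_k$.
\end{definition}

\begin{lemma}\label{le:rank}
Let $F$ be a number field containing $D$ in which $D$ is not a square. Let $r$ be
the number of complex places of $F$ plus the number of real places at which $D$
is positive. Then $\Gamma_F$ is finitely generated of rank $r$, so
$\dim V_F\le r$. If $1\ne\gamma\in\Gamma_F$, then $\log\gamma$ is invertible in
$F'\otimes\Q_p$.
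\end{lemma}

\begin{proof}
Here $F'$ is a quadratic field extension of $F$, and $\Gamma_F$ has finite index
in the kernel of the norm $U_{F'}\to U_F$. By Dirichlet's theorem, the rank of
this kernel is the number of archimedean places of $F$ that split in $F'$, which
is $r$. The algebra $F'\otimes\Q_p$ is the product of the completions of $F'$
above $p$. In each of them the logarithm is injective on the units congruent to
$1$ modulo $p^2$.
\end{proof}

\begin{lemma}\label{le:stable}
Let $R$ be a subring of $\Zbar$ containing $D$, with field of fractions $K$. Let
$W$ be the closure of $V_K$ in $K'\otimes\Q_p$. If $x\in R$ and $\Phi(x)$ holds
in $R$, then $xW\subset W$.
\end{lemma}

\begin{proof}
Multiplication by $x$ is linear and continuous, so it suffices to show that
$x\log\gamma\in W$ for $\gamma\in\Gamma_K$. Choose a number field $F\subset K$
containing $D$ with $\gamma\in\Gamma_F$. Since $K=\Q R$, there is an integer
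$N\ge1$ with $N\oo_F\subset R$. The ring $\oo_F'/2p^2N\oo_F'$ is finite and
$\gamma$ is a unit, so $\gamma^m\in1+2p^2R'$ for some $m\ge1$.

Let $j\ge2$ and $\e=\gamma^{mp^{j-2}}$. Then $\e\in1+2p^jR'$ and
$t=\e+\bar\e-2\in R$. Take $u,v\in R$ as provided by $\Phi(x)$, and apply Lemma
\ref{le:delta} in $K'$. We obtain $\delta$ with $\delta\bar\delta=1$ and
$$
\delta-1\in x(\e-1)+p^{2j}R' .
$$
In particular $\delta\in\Gamma_K$. By \eqref{eq:log},
$\log\delta\equiv x\log\e\pmod{p^{2j-1}B}$. Dividing by $mp^{j-2}$ gives
$$
x\log\gamma\in V_K+m^{-1}p^{j+1}B .
$$
Since $m$ is independent of $j$, we conclude that $x\log\gamma\in W$.
\end{proof}

If $D\in k$, we extend $\tau_k$ to a $\Q_p$-linear map
$\Qbar'\otimes\Q_p\to k'\otimes\Q_p$ by setting
$\tau_k(a+b\omega)=\tau_k(a)+\tau_k(b)\omega$.

\begin{proposition}\label{prop:descent}
Let $R$ be a subring of $\Zbar$ with field of fractions $K$, and let $k$ be a
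subfield of $K$ with $D\in k\cap R$. Suppose that $K/k$ is trace-bounded at $p$
and that $V_k$ is finite-dimensional. If $x\in R$ and $\Phi(x)$ holds in $R$,
then
$$
\tau_k(a\log\gamma)\in V_k\qquad\text{for all } a\in\Q(x),\ \gamma\in\Gamma_K .
$$
\end{proposition}

\begin{proof}
As $\Q(x)=\Q[x]$, Lemma \ref{le:stable} gives $a\log\gamma\in W$. We show that
$\tau_k(W)\subset V_k$. Trace-boundedness makes $\tau_k$ continuous on
$K'\otimes\Q_p$, and $V_k$ is closed. So it is enough to check that
$\tau_k(\log\delta)\in V_k$ for $\delta\in\Gamma_K$.

Choose a finite extension $L/k$ with $\delta\in\Gamma_L$. Let $\sigma$ run over
the $k$-embeddings of $L$ in $\Qbar$, extended to $L'$ by $\sigma\omega=\omega$,
and put $\eta=\prod_\sigma\sigma\delta$. Then
$\eta\in k'\cap(1+p^2\Zbar')$ and $\eta\bar\eta=1$, so $\eta\in\Gamma_k$.
Therefore
$$
[L:k]\,\tau_k(\log\delta)=\sum_\sigma\log\sigma\delta=\log\eta\in V_k.
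$$
\end{proof}

\section{Computing $R_K$ for non-big fields}\label{sec:RK}

To prove Theorem \ref{thm:RK} we also use primes that divide $\e-1$ and do not
lie above $p$. They force the norm of $\delta$ to be $p$-adically close to a
power of one chosen unit. This is the method of the support problem \cite{CS}. We
need the following case of a result of Perucca.

\begin{theorem}[{\cite[Proposition 4.2]{Pe}}]\label{thm:Pe}
Let $F$ be a number field, $p$ a prime, and $\alpha_1,\ldots,\alpha_r\in F^\times$
multiplicatively independent. Given integers $e_1,\ldots,e_r\ge0$, there are
infinitely many primes $\qq$ of $F$ such that, for every $i$, the order of
$\alpha_i$ modulo $\qq$ has $p$-adic valuation $e_i$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:RK}]
Taking $\delta=\e^n$ shows that $\Z\subset R_K$. We may assume $K\ne\Q$. Let
$x\in R_K$, and let $p$ be a prime such that $K/\Q$ is $p$-finite. Choose a number
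field $F\subset K$ that contains $x$, has infinitely many units, and has
$\ord_p[F:\Q]$ as large as possible. Every finite extension of $F$ in $K$ then
has degree prime to $p$.

The group $U=U_F\cap(1+p^2\oo_F)$ is free abelian of some rank $r\ge1$. Let
$\alpha_1,\ldots,\alpha_r$ be a basis. We take logarithms in
$\Lambda=\oo_F\otimes\Z_p$, where the analogue of \eqref{eq:log} holds. Since
$\log\alpha_1$ is nonzero in each completion above $p$, we can fix $e\ge0$ with
$p^e\in\Lambda\log\alpha_1$.

Let $j>e$. For $2\le i\le r$, Theorem \ref{thm:Pe} gives a prime $\qq_i$ modulo
which $\alpha_i$ has order divisible by $p^{2j}$, while the other basis elements
have order prime to $p$. Choose $M\ge1$ prime to $p$ such that
$\alpha_1^M\equiv1\pmod{\qq_i}$ for $2\le i\le r$, and put
$\e=\alpha_1^{Mp^j}$. Then $\e-1$ lies in $p^{j+2}\oo_F$ and in every $\qq_i$.

There is a $\delta\in U_K$ with $\delta\equiv1+x(\e-1)\pmod{(\e-1)^2\Zbar}$. Each
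conjugate of $\delta$ over $F$ satisfies the same congruence. Let
$d=[F(\delta):F]$, which is prime to $p$, and let $\eta\in U_F$ be the norm of
$\delta$. Multiplying the congruences, as in \cite[Lemma 2.8]{MRS}, gives
\begin{equation}\label{eq:eta}
\eta\equiv1+dx(\e-1)\pmod{(\e-1)^2\oo_F}.
\end{equation}
Thus $\eta\in U$, say $\eta=\prod_i\alpha_i^{a_i}$. For $i\ge2$ we have
$\eta\equiv1\pmod{\qq_i}$. Projecting to the $p$-part of $(\oo_F/\qq_i)^\times$
shows that $p^{2j}\mid a_i$. Together with \eqref{eq:eta} this gives
$$
a_1\log\alpha_1\equiv\log\eta\equiv dx\log\e=dMp^jx\log\alpha_1
\pmod{p^{2j}\Lambda}.
$$
Hence $dMp^jx-a_1\in p^{2j-e}\oo_F$. Since $p\nmid dM$, the image of $x$ in the
free $\Z$-module $\oo_F/\Z$ is divisible by $p^{j-e}$. This holds for every
$j>e$, so $x\in\Z$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

Throughout this section, $R$ is a subring of $\Zbar$ with field of fractions $K$,
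and $x\in R$ is an element for which $\Phi(x)$ holds in $R$. Put $F=\Q(x)$.

\begin{proposition}\label{prop:tb}
If $K$ is trace-bounded, then $x\in\Z$.
\end{proposition}

\begin{proof}
Suppose that $n=[F:\Q]>1$. If $F$ is totally real, choose $D\in\Z[x]$ that is
positive at exactly one real place. Otherwise, let $D$ be a negative rational
integer that is not a square in $F$. In both cases $D$ is not a square in $F$, and
the number $r$ of Lemma \ref{le:rank} satisfies $0<r<n$.

By Lemma \ref{le:trace}(3), $K/F$ is trace-bounded at some prime $p$. We use the
notation of \S\ref{sec:units} for this $p$ and $D$. Choose
$1\ne\gamma\in\Gamma_F$. The map $\tau_F$ is the identity on $F'\otimes\Q_p$, so
Proposition \ref{prop:descent} with $k=F$ gives
$$
(F\otimes\Q_p)\log\gamma\subset V_F .
$$
By Lemma \ref{le:rank}, the left side has dimension $n$ and the right side has
dimension at most $r$. This is a contradiction.
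\end{proof}

\begin{lemma}\label{le:real}
If $K/K^+$ is trace-bounded at some prime $p$, then $x\in K^+$.
\end{lemma}

\begin{proof}
Put $k=K^+$ and suppose that $x\notin k$, so that $F$ has a complex place. Let
$D$ be a negative rational integer that is not a square in $F$. Then $k'$ is a
field, and its involution is complex conjugation in every complex embedding. By
Kronecker's theorem $\Gamma_k$ consists of roots of unity, so $V_k=0$.

By Lemma \ref{le:rank} there is a $\gamma\in\Gamma_F$ with $\log\gamma\ne0$.
Write $\log\gamma=\sum_{i=1}^s b_i\otimes\lambda_i$, where $s\ge1$, the $b_i$ lie
in $F^\times$, and the $\lambda_i\in\Q_p\oplus\Q_p\omega$ are linearly
independent over $\Q$. Proposition \ref{prop:descent} gives
$\sum_i\tau_k(ab_i)\otimes\lambda_i=0$, and hence $\tau_k(ab_1)=0$, for every
$a\in F$. This is false for $a=b_1^{-1}$.
\end{proof}

\begin{lemma}\label{le:cyclo}
Suppose $x\in K^+$. Let $\ell$ be an odd prime with $\ell\nmid[K:K^+]$, let
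$\zeta=e^{2\pi i/\ell}$, and suppose that $\zeta+\zeta^{-1}\in R$. Then
$x\in\Z+(\zeta-1)\Zbar$.
\end{lemma}

\begin{proof}
Put $k=K^+$ and $t=\zeta+\zeta^{-1}-2\in k\cap R$. Take $u,v\in R$ as provided by
$\Phi(x)$. Let $L=k(u,v)$ and $d=[L:k]$, so that $\ell\nmid d$. Apply Lemma
\ref{le:delta} with $\e=\zeta$ in the algebra $A=L\otimes_kk(\zeta)$, whose
involution is complex conjugation on the second factor. Let $\eta\in k(\zeta)$ be
the norm of the resulting element $\delta$. Then $\eta\bar\eta=1$.

The element $\eta$ is the product of the images $\sigma\delta$ under the $d$
homomorphisms of $k(\zeta)$-algebras $\sigma:A\to\Qbar$. Each $\sigma\delta$ is a
root of $Z^2-(2+t\,\sigma u)Z+1$, and so is an algebraic integer. As $2$ is prime
to $\zeta-1$, equation \eqref{eq:delta} gives
$\sigma\delta\equiv1+x(\zeta-1)\pmod{(\zeta-1)^2\Zbar}$. Therefore
\begin{equation}\label{eq:zeta}
\eta\equiv1+dx(\zeta-1)\pmod{(\zeta-1)^2\Zbar}.
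\end{equation}

By Kronecker's theorem $\eta$ is a root of unity. If $\eta\ne1$, then at any place
above $\ell$ the valuation $\ord_\ell(\eta-1)$ equals $1/\varphi(\ell^s)$ when
$\eta$ has order $\ell^s$, and equals $0$ when the order is not a power of
$\ell$. Since $\zeta-1$ divides $\eta-1$, it follows that $\eta=\zeta^a$ for some
$a\in\Z$. Now \eqref{eq:zeta} gives $dx\equiv a\pmod{(\zeta-1)\Zbar}$, and $d$ is
invertible modulo $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{le:integers}, we need only show that $x\in\Z$. In case (1) this is
Proposition \ref{prop:tb}. In case (2), Lemmas \ref{le:trace}(1) and
\ref{le:real} show that $x\in K^+$, so Lemma \ref{le:cyclo} applies to infinitely
many primes $\ell$. Let $x^*$ be a conjugate of $x$ over $\Q$. The ideals
$(\zeta-1)\Zbar$ are Galois stable, so each contains $x-x^*$. Thus the norm of
$x-x^*$ is divisible by infinitely many primes, and $x^*=x$. Hence $x\in\Z$.
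\end{proof}

\section{Non-existence of shorter definitions of $\Z$}\label{sec:lower}

We begin with existential definitions. A field with pro-$p$ absolute Galois group
is ample (Colliot-Th\'el\`ene, Jarden; see \cite{Ja}). Fehm \cite{Fe} showed that
a perfect ample field has no infinite existentially definable proper subfield.
The next theorem is an analogue for rings of integers. It answers Question
\ref{q2}.

\begin{theorem}\label{thm:nodioph}
Suppose that $\Gal(\Qbar/K)$ is a pro-$p$ group. If an infinite set
$A\subset\oo_K$ is existentially definable in $\oo_K$ with parameters, then $A$
has elements of arbitrarily large degree over $\Q$. In particular, $\Z$ is not
existentially definable in $\oo_{\Omega_p}$ or in $\Zbar$.
\end{theorem}

\begin{proof}
After passing to an infinite subset, we may assume that $A=z_1(\Sigma)$, where
$z_1,\ldots,z_N$ are the coordinates on affine space and
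$$
\Sigma=\{z\in\oo_K^N:f_1(z)=\dots=f_m(z)=0,\ g(z)\ne0\}
$$
for some polynomials $f_i,g$ over $\oo_K$. Let $X$ be an irreducible component of
the Zariski closure of $\Sigma$ over $K$ such that $z_1(\Sigma\cap X)$ is
infinite. The set $\Sigma\cap X$ is dense in $X$, so it contains a smooth point
$P$ of $X$.

Choose local parameters $s_1,\ldots,s_d$ at $P$. After a linear change of
parameters, the initial form of $z_1-z_1(P)$ does not vanish at $(1,0,\ldots,0)$.
Then $s_2=\dots=s_d=0$ defines near $P$ a curve in $X$ that is smooth at $P$ and
on which $z_1$ is not constant. Let $C$ be its smooth projective model. It is
geometrically irreducible, because $P\in C(K)$.

Let $\Delta$ be the reduced divisor of all poles of $z_1,\ldots,z_N$ on $C$. It
does not contain $P$. Let $n$ be large and prime to $p$. By Riemann--Roch, there is
a function in $K(C)$ that vanishes on $\Delta$ and has polar divisor exactly
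$nP$. Let $h$ be its reciprocal. Then $h$ has degree $n$, its only zero is $P$,
and every pole of a $z_i$ is a pole of $h$.

Thus $z_i$ is integral over $K[h]$. Its characteristic polynomial for the
extension $K(C)/K(h)$ is therefore $\chi_i(h,Z)$, with $\chi_i\in K[H,Z]$ monic
in $Z$. Since $P$ is the only zero of $h$,
$$
\chi_i(0,Z)=(Z-z_i(P))^n\in\oo_K[Z].
$$
So there is an integer $M\ge1$ such that $\chi_i(MH,Z)\in\oo_K[H,Z]$ for all $i$.

Let $a\in\oo_K$. The fibre of $h$ over $Ma$ is a divisor of degree $n$. Every
closed point of $C$ has $p$-power degree, so this fibre contains a point
$Q_a\in C(K)$. The coordinate $z_i(Q_a)$ is a root of $\chi_i(Ma,Z)$, and hence
lies in $\oo_K$. Since $g(P)\ne0$, the function $g$ has finitely many zeros on
$C$. Therefore $z_1(Q_a)\in A$ for all but finitely many $a$.

Finally, let $F\subset K$ be a number field over which $C$, $h$ and $z_1$ are
defined. Then
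$$
[F(a):F]\le[F(Q_a):F]\le\deg(z_1)\,[F(z_1(Q_a)):F].
$$
The hypothesis on $K$ forces $[K:\Q]=\infty$, so the left side is unbounded.
\end{proof}

Next we treat positive formulas with prefix $\forall\ldots\forall\exists$. The
use of Hilbert's irreducibility theorem for such statements is classical
\cite{DLS}. Tung \cite{Tu}, extending work of R.~M.~Robinson, proved
undefinability results for formulas with two quantifiers over number rings. We
use Hilbert's theorem in the following form \cite[Chapter 9]{La}. Let $F$ be a
number field and $Y=(Y_1,\ldots,Y_b)$. Given finitely many irreducible
polynomials in $F(Y)[Z]$ and a nonzero $c\in F[Y]$, there is a $y\in\oo_F^b$ with
$c(y)\ne0$ at which they all specialize to irreducible polynomials over $F$.

\begin{lemma}\label{le:HIT}
Let $F$ be a number field whose primes all have norm greater than $N$. Let
$f_1,\ldots,f_m\in\oo_F[Y,Z]$ have total degree at most $N$ and not all be zero.
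Then there is a $y\in\oo_F^b$ with the following property. If $z\in\Zbar$ is a
common root of the $f_i(y,Z)$, then the $f_i$ have a common factor in
$\oo_F[Y,Z]$ that is monic in $Z$ of degree $[F(z):F]$.
\end{lemma}

\begin{proof}
Let $G_1,\ldots,G_s$ be the distinct monic irreducible common factors of the
$f_i$ in $F(Y)[Z]$. By B\'ezout's identity there is a nonzero $c\in F[Y]$ such
that, if $c(y)\ne0$, then all the $G_j(y,Z)$ are defined and each common root of
the $f_i(y,Z)$ is a root of one of them.

Call $j$ \emph{bad} if $G_j\notin\oo_F[Y,Z]$. We will find congruence conditions
on $y$ which ensure that, for each bad $j$, some coefficient $r_j\in F(Y)$ of
$G_j$ does not take an integral value at $y$.

First consider the bad $j$ with $G_j\in F[Y,Z]$. The product of these $G_j$
divides every $f_i$ in $F[Y,Z]$, so their total degrees add up to at most $N$. For
each such $j$, choose $r_j\notin\oo_F[Y]$ and a prime $\qq_j$ at which $r_j$ has a
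non-integral coefficient. Fix one of these primes $\qq$. Scale each $r_j$ with
$\qq_j=\qq$ so that the least $\qq$-adic valuation of its coefficients is $0$.
The product of the scaled polynomials reduces modulo $\qq$ to a nonzero
polynomial of degree at most $N<|\oo_F/\qq|$. So it is nonzero on some class $y$
modulo $\qq$. On this class, all these $r_j(y)$ are non-integral at $\qq$.

For each remaining bad $j$, choose $r_j\notin F[Y]$. Write $r_j=P/Q$, where
$P,Q\in\oo_F[Y]$ are coprime in $F[Y]$ and $Q$ is not constant. There is a
$\xi\in\Qbar^b$ with $Q(\xi)=0\ne P(\xi)$. Infinitely many primes $\qq$ of $F$
split completely in $F(\xi)$. For all but finitely many of them, reducing $\xi$
gives a class $y$ modulo $\qq$ with $Q(y)\equiv0\not\equiv P(y)$. Choose such a
prime and class for each $j$, never using a prime that was used before.

By the Chinese remainder theorem, all our conditions hold on a coset
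$y_0+M\oo_F^b$ with $M\ge1$. Hilbert's theorem, applied to the polynomials
$G_j(y_0+MY,Z)$, gives a $y$ in this coset with $c(y)\ne0$ and with all
$G_j(y,Z)$ irreducible over $F$. If $z\in\Zbar$ is a common root of the
$f_i(y,Z)$, then its minimal polynomial over $F$ is some $G_j(y,Z)$. This
polynomial has integral coefficients, so $j$ is not bad. Being monic in $Z$, the
polynomial $G_j$ divides each $f_i$ in $\oo_F[Y,Z]$.
\end{proof}

\begin{proposition}\label{prop:elim}
Let $\theta(\bar s)$ be a positive formula with prefix
$\forall\ldots\forall\exists$.
\begin{enumerate}
\item There are a number field $F_0$ and an existential formula that is
equivalent to $\theta$ in $\oo_F$ for every number field $F\supset F_0$.
\item In $\oo_{\Omega_p}$, the formula $\theta$ is equivalent to an existential
formula.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\theta$ as
$\forall y_1\ldots\forall y_b\,\exists z\bigwedge_if_i(\bar s,y,z)=0$, and let
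$N\ge2$ bound the total degrees of the $f_i$. For $1\le d\le N$, let
$\theta_d(\bar s)$ say that there are polynomials $G,H_i$ in $Y,Z$ over the ring,
of total degree at most $N$, such that $G$ is monic in $Z$ of degree $d$ and
$f_i(\bar s,Y,Z)=GH_i$ for all $i$. This is an existential formula.

Choose $n$ prime to $p$ with $2^n>N$, and a monic polynomial of degree $n$ over
$\Z$ that is irreducible modulo every prime up to $N$. Every polynomial over
$\Omega_p$ of degree prime to $p$ has a root in $\Omega_p$. Let
$F_0\subset\Omega_p$ be generated by a root of the chosen polynomial. In any
number field containing $F_0$, all primes have norm greater than $N$.

We claim that $\theta$ is equivalent to $\theta_1$ in (1), and to
$\bigvee_{p\nmid d}\theta_d$ in (2). These formulas imply $\theta$, because in
each case $G(y,Z)$ has a root in the ring for every $y$. Conversely, suppose that
$\theta(\bar s)$ holds. If all the $f_i(\bar s,Y,Z)$ are zero, take $G=Z$.
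Otherwise apply Lemma \ref{le:HIT}, with $F=F_0(\bar s)$ in case (2). For the
resulting $y$, the formula $\theta$ provides a common root $z$. Its degree over
$F$ is $1$ in case (1) and is prime to $p$ in case (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prefix}]
Adding dummy quantifiers to $\Phi$ shows that (1) implies (2). Clearly (2)
implies (3) and (4).

Suppose that $\pi$ does not contain $\forall\exists\exists$. Then $\pi$ is
$\exists^a\forall^b$ or $\exists^a\forall^b\exists\,\forall^c$ for some
$a,b,c\ge0$. Over an infinite domain, a polynomial vanishes identically if and
only if its coefficients vanish. So a final block of universal quantifiers can be
eliminated from a positive formula. After adding dummy quantifiers if necessary,
a positive formula with prefix $\pi$ thus becomes
$\exists\bar w\,\theta(x,\bar w)$, with $\theta$ as in Proposition
\ref{prop:elim}. Any parameters are treated as further free variables of $\theta$.

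In $\oo_{\Omega_p}$ this formula is equivalent to an existential one, so (4)
fails by Theorem \ref{thm:nodioph}. If (3) held, then one existential formula
would define $\Z$ in $\oo_F$ for all number fields $F\supset F_0$. It would then
define $\Z$ in the directed union $\Zbar$ of these rings, again contradicting
Theorem \ref{thm:nodioph}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:depth}]
Suppose that $\psi(x)$ defines $\Z$ in $\oo_K$ for all non-big $K$ and does not
contain three nested quantifiers. We can write $\psi$ as a Boolean combination of
formulas $\exists y\,\theta_i(x,y)$, where each $\theta_i$ is a Boolean
combination of formulas $\exists z\,\phi(x,y,z)$ with $\phi$ quantifier-free. Let
$p$ be a prime greater than the degrees of all the polynomials that occur.

Let $K$ be a finite extension of $\Omega_p$. Then $K$ is not big, and every
nonzero polynomial over $K$ of degree less than $p$ splits in $K$. So for
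$x,y\in\oo_K$, the set of $z\in\Qbar$ satisfying $\phi(x,y,z)$ is either cofinite
or contained in $K$. It follows that $\exists z\,\phi(x,y,z)$ has the same truth
value in $\oo_K$ as in $\Zbar$. The same is then true of each $\theta_i(x,y)$.

Now let $x\in\Zbar$. For each $i$ such that $\exists y\,\theta_i(x,y)$ holds in
$\Zbar$, choose a witness. Let $K$ be generated over $\Omega_p$ by $x$ and these
witnesses. Each formula $\exists y\,\theta_i(x,y)$ has the same truth value in
$\oo_K$ as in $\Zbar$, and hence so does $\psi(x)$. Therefore $\psi$ defines $\Z$
in $\Zbar$. This is impossible, since the theory of $\Zbar$ is decidable
\cite{vdD}.
\end{proof}

We can also settle the question about non-units raised in \cite[\S4]{MRS}.

\begin{proposition}\label{prop:nonunits}
No existential formula defines $\oo_F\setminus U_F$ in $\oo_F$ for all number
fields $F$.
\end{proposition}

\begin{proof}
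Such a formula would define the set of non-units in $\Zbar$. In $\Zbar$ the
condition $g\ne0$ is equivalent to $\exists a,b,c\ gc=(2a-1)(3b-1)$; see
\cite{De}. So the set of non-units would be $z_1(X(\Zbar))$ for a closed subset
$X$ of some affine space over $\Qbar$. Some irreducible component $X_0$ of $X$
has integral points whose first coordinates are two different rational primes
$\ell$ and $\ell'$. The irreducible variety
$$
X_1=\{(z,w)\in X_0\times\mathbb{A}^1:z_1w=1\}
$$
has points over $\Zbar[1/\ell]$ and over $\Zbar[1/\ell']$, and hence over every
valuation ring of $\Qbar$. By Rumely's local-global principle \cite{Ru}, an
irreducible affine variety with this property has a point over $\Zbar$. So
$z_1(X(\Zbar))$ contains a unit, a contradiction.
\end{proof}

Finally, we show that Theorem \ref{thm:prefix} becomes false if negations are
allowed.

\begin{proposition}\label{prop:oneE}
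There is a formula consisting of a prefix
$\forall\ldots\forall\,\exists\,\forall\ldots\forall$ and a quantifier-free part
that defines $\Z$ in $\oo_K$ whenever $\Phi$ does.
\end{proposition}

\begin{proof}
We claim that $x\in\oo_K$ lies outside $\Z$ if and only if there are a rational
prime $q$, an integer $a\in\Z$ and elements $y,w\in\oo_K$ such that
\begin{equation}\label{eq:notZ}
y(x-a)=qw,\qquad q\nmid y,\qquad q\nmid x-a .
\end{equation}
If $x\in\Z$ and $q\nmid x-a$, then $x-a$ is invertible modulo $q$, so
\eqref{eq:notZ} is impossible. Suppose instead that the minimal polynomial $f$ of
$x$ has degree $n\ge2$. Choose $a\in\Z$ and a prime $q$ that divides $f(a)$ but
not the discriminant of $f$. Write $f(X)=(X-a)g(X)+f(a)$, and put $y=g(x)$ and
$w=-f(a)/q$. The elements $1,x,\ldots,x^{n-1}$ form a basis of $\oo_{\Q(x)}$
modulo $q$, and both $g$ and $X-a$ are monic of degree less than $n$. So
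\eqref{eq:notZ} holds.

The set of primes is diophantine in $\Z$ \cite{Da}. Use $\Phi$ to say that $q$,
$a$ and the unknowns in such a definition lie in $\Z$. Write the last two
conditions of \eqref{eq:notZ} as $\forall t\,(qt\ne y\wedge qt\ne x-a)$. All these
conditions can share the variable $t$. We obtain a definition of
$\oo_K\setminus\Z$ with prefix
$\exists\ldots\exists\,\forall\,\exists\ldots\exists$, and its negation is the
required formula.
\end{proof}

Our results do not decide the following two questions.

\begin{question}
If negations are allowed, is there a formula with prefix
$\exists\ldots\exists\,\forall\ldots\forall$ that defines $\Z$ in $\oo_K$ for all
non-big $K$?
\end{question}

\begin{question}
Is $\Z$ existentially definable in $\oo_K$ for each non-big \emph{Galois}
extension $K$ of $\Q$?
\end{question}

\end{document}
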